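\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\L{\mathcal{L}}
\def\H{\mathcal{H}}
\def\F{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\def\BV{\mathrm{BV}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Dolgopyat inequality for non-Markov interval maps:\\ a necessary and sufficient condition}
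\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a transitive, countably piecewise expanding interval map, $g$ a weight of bounded variation (or $p$-variation) with a fully supported conformal measure, and $\varphi$ a piecewise $C^1$ roof function. Under summability conditions on the branches, we prove that the twisted transfer operators satisfy the Dolgopyat inequality if and only if $\varphi$ is not locally cohomologous to a piecewise constant function. No Markov, finite image or slow recurrence condition is needed, and the decay in $L^1$ is uniform in the frequency. The equivalence is false for Lipschitz roof functions.
\end{abstract}

\section{Introduction}

Since the work of Dolgopyat \cite{D}, exponential mixing of hyperbolic flows is usually derived from a bound on twisted transfer operators $\L_{\sigma+ib}$ at large frequencies $b$. For expanding Markov maps with countably many branches this bound is due to Baladi \& Vall\'ee \cite{BalVal}, with extensions by Avila, Gou\"ezel \& Yoccoz \cite{AGY} and Ara\'ujo \& Melbourne \cite{AM}. Gibbs measures over finite Markov maps were treated by Daltro \& Varandas \cite{DV}.

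Without a Markov partition, the results we know of concern the absolutely continuous invariant measure. Obayashi \cite{O}, Gou\"ezel \cite{G} and Butterley \cite{Bu} obtain exponential mixing for $C^2$ maps by inducing; \cite{Bu} allows singular fibre functions. Butterley \& Eslami \cite{BE} work in the space $\BV$ of functions of bounded variation. For covering maps with finitely many $C^2$ branches and a piecewise $C^2$ roof, they obtain the bound on the imaginary axis unless the roof is cohomologous to a piecewise constant function. For countably many $C^{1+\beta}$ branches and a $C^1$ roof, Eslami \cite{Es} obtains a spectral gap of order $1/\log|b|$ and stretched exponential mixing. Bruin \& Terhesiu \cite{BT} prove the Dolgopyat inequality in $\BV$, in a strip around the imaginary axis, for AFU maps (piecewise $C^2$ expanding maps with Adler's condition and finitely many images) and $C^1$ roofs. They assume in addition that the orbits of the discontinuities do not cluster too fast, and that a quantitative uniform non-integrability (UNI) condition holds on each atom of an image partition.

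Our main result, Theorem~\ref{th-main}, improves the theorem of \cite{BT} in four ways.
\begin{itemize}
\item The condition on the orbits of the discontinuities, the finite image property and Adler's condition are removed. Mixing is weakened to transitivity, and the roof may have Lorenz-type singularities.
\item UNI is replaced by a cohomological condition which is necessary as well as sufficient.
\item Lebesgue measure may be replaced by the conformal measure of a general weight of bounded $p$-variation. No doubling property is assumed.
\item The decay in $L^1$ is uniform in $b$ and starts at time $0$. In the setting of \cite{BT} the operator norm is at most $C|b|\gamma^n$, which is optimal in $b$.
\end{itemize}
Theorem~\ref{th-sharp} shows that neither the regularity of the roof nor our additional hypothesis on singular measures can be dropped.

The new ingredient is a way to dispose of the discontinuities before any cancellation takes place. We write the conformal measure on a small interval exactly as a Bernoulli measure for a countable family of overlapping inverse branches (Section~\ref{sec-regen}). This is a coupling construction in the spirit of Zweim\"uller \cite{Z} and Korepanov \cite{Ko}. The regrouping that tames singularities plays the role of the extra inducing in \cite{Bu}. We then apply Dolgopyat's two-branch cancellation, and replace the doubling property by a renewal argument. Non-doubling measures have been handled before by Tsujii \& Zhang \cite{TZ} for three-dimensional Anosov flows, using recurrence to good scales. Algom, Rodriguez Hertz \& Wang \cite{ARW} and Baker \& Sahlsten \cite{BS} handled them for finite overlapping function systems.

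\subsection{Specific examples}

The case of Lebesgue measure covers every transitive map $x\mapsto\beta x+\alpha \bmod 1$ with $\beta>1$, with no exceptional parameters, and all the AFU maps of \cite{BT}. More generally it covers transitive maps of Rychlik's class \cite{R} with locally bounded derivative on each branch, and the $C^{1+\beta}$ maps of \cite{Es}.

It also covers transitive Lorenz maps. Suppose that near the singular point $c$ we have $|F'(x)|\asymp|x-c|^{\kappa-1}$, $|F''(x)|\lesssim|x-c|^{\kappa-2}$ and $|\varphi'(x)|\lesssim|x-c|^{-1}$, with $0<\kappa<1$. Cut the branches dyadically around $c$. On the $k$-th piece the weight is exponentially small in $k$, while $\varphi=O(k)$ has bounded variation and the Lipschitz constants grow at most exponentially. So the sums in (A3) and (A4) below converge for small $\eps_0$.

For other weights we take the conformal measure as given; see \cite{HK,LSV} for its construction. A natural example is $g=e^{-t\varphi}$ with $t$ the topological entropy of the suspension, which corresponds to the measure of maximal entropy. Here $\sup g<1$ is automatic if $t>0$ and $\inf\varphi>0$.

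\section{Set-up, notation, assumptions and results}

Throughout, $C>0$ and $\gamma\in(0,1)$ denote constants that may change from line to line. They never depend on the time $n$, the frequency $b$ or the observable.

\subsection{The map $F$}

Let $Y=[0,1]$, and let $\alpha$ be a finite or countable family of disjoint open subintervals. Let $F:\bigcup\alpha\to Y$ be continuous and strictly monotone on each of them. Write $\H_n$ for the set of inverse branches of $F^n$, and $\H=\H_1$. A \emph{branch} $h\in\H_n$ is a composition $h_1\cdots h_n$ of \emph{letters} $h_i\in\H$. It is defined on a non-empty open interval $\dom h$, and has \emph{length} $n(h)=n$.

We call a function on an interval \emph{almost $C^1$} if it is Lipschitz and, outside some countable set, it is differentiable and its derivative (restricted to the complement of that set) is continuous. This class is closed under sums and under composition with injective members of the class.

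\begin{itemize}
\item[(A1)] Each $h\in\H$ is almost $C^1$, and $|h'|$ is bounded away from $0$ on compact subsets of $\dom h$. There are $C_0\ge1$ and $\lambda>1$ with $\Lip h\le C_0\lambda^{-n}$ for $h\in\H_n$. The map is transitive: for non-empty open $U,V\subset Y$ there is a branch $h$ with $h(V\cap\dom h)\cap U\neq\emptyset$.
\end{itemize}

\subsection{The weight and the conformal measure}

Fix $1\le p<\infty$. For an interval $I$ let
\[
\Var_p(v;I)=\sup_{x_0<\dots<x_k\in I}\Big(\sum_i|v(x_i)-v(x_{i-1})|^p\Big)^{1/p},
\]
and write $\Var=\Var_1$. Functions are extended by zero outside their domains. We put $\|v\|=\Var_p(v;\R)$, so that $\sup|v|\le\|v\|$, and let $\BV_p$ be the space of $v:Y\to\C$ with $\|v\|<\infty$. The case $p=1$ is $\BV$, and $\BV_p$ contains the $1/p$-H\"older functions.

Let $g:\bigcup\alpha\to(0,\infty)$ and $g_n=\prod_{j<n}g\circ F^j$. For $h\in\H_n$ put $g_h=g_n\circ h$ and $\L_hv=g_h\cdot v\circ h$, both zero outside $\dom h$. The transfer operator is $\L=\sum_{h\in\H}\L_h$.

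\begin{itemize}
\item[(A2)] The weight $g$ is bounded away from $0$ on compact subsets of $\bigcup\alpha$. We have $\sum_{h\in\H}\|g_h\|<\infty$, and $\sup g_n<1$ for some $n$. There is a non-atomic probability measure $\nu$ of full support with $\int\L v\,d\nu=\int v\,d\nu$ for all bounded Borel $v$.
\end{itemize}
The basic example is $g=1/|F'|$ with $\nu$ Lebesgue measure. We write $\|\cdot\|_1$ for the norm of $L^1(\nu)$. Functions are defined everywhere, but all our bounds pass to the quotient by equality $\nu$-a.e.

\subsection{Roof function}

Let $\varphi:\bigcup\alpha\to\R$ and $\varphi_n=\sum_{j<n}\varphi\circ F^j$. For $h\in\H_n$ put $\Phi_h=\varphi_n\circ h$ on $\dom h$, so that $\Phi_{h\tilde h}=\Phi_h\circ\tilde h+\Phi_{\tilde h}$. Variations and Lipschitz constants of $\Phi_h$ are taken over $\dom h$.

\begin{itemize}
\item[(A3)] Each $\Phi_h$, $h\in\H$, is almost $C^1$, and for some $\eps_0\in(0,1]$,
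\[
\sum_{h\in\H}\|g_h\|\,e^{\eps_0\sup|\Phi_h|}\big(1+\Var\Phi_h+(\Lip\Phi_h)^{\eps_0}\big)<\infty .
\]
\end{itemize}
For $s=\sigma+ib$ with $|\sigma|\le\eps_0$, the twisted operator is $\L_sv=\L(e^{s\varphi}v)$. Thus $\L_s^n=\sum_{h\in\H_n}e^{s\Phi_h}\L_h$.

\subsection{Further assumption (relevant if $\nu$ is not Lebesgue measure)}

Let $\Hol_\beta$ denote the H\"older seminorm of exponent $\beta$.

\begin{itemize}
\item[(A4)] Either (a) $\nu$ is Lebesgue measure, or (b) for some $\beta\in(0,1]$,
\[
\sum_{h\in\H}\sup g_h\,\big(\sup|h'|^{-1}+\Hol_\beta(\log|h'|)\big)^{\eps_0}<\infty .
\]
\end{itemize}
Condition (b) holds automatically if $F$ has finitely many branches, each $C^{1+\beta}$ up to the boundary.

\subsection{The cohomological condition}

\begin{defn}\label{def-int}
The roof $\varphi$ is \emph{integrable} if there are a non-degenerate interval $J\subset Y$ and a Lipschitz function $\theta:J\to\R$ with the following property. For every branch $h$, the function $\Phi_h+\theta\circ h-\theta$ is constant on the interval $\{x\in J\cap\dom h:h(x)\in J\}$.
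\end{defn}

The definition is local in order to accommodate singular roofs. For regular roofs it is the familiar condition.

\begin{prop}\label{prop-global}
Assume (A1) and (A3), that $\sup_{h\in\H}\Lip\Phi_h<\infty$, and that $Y\setminus\bigcup_{h\in\H}\dom h$ is countable. Then $\varphi$ is integrable if and only if $\varphi=\theta\circ F-\theta+\chi$, with $\theta$ Lipschitz on $Y$ and $\chi$ constant on each $a\in\alpha$. In that case we can take $\Lip\theta\le\sup_n\sup_{h\in\H_n}\Lip\Phi_h$.
\end{prop}

The proof is in Appendix~\ref{app-global}.

\subsection{Main result}

As in \cite{BT}, let $\|v\|_b=(1+|b|)^{-1}\Var_p(v;Y)+\|v\|_1$. Then $\|v\|_b\le2\|v\|\le6(1+|b|)\|v\|_b$.

\begin{thm}\label{th-main}
Assume (A1)--(A4). The following are equivalent.
\begin{itemize}
\item[(i)] The roof $\varphi$ is not integrable.
\item[(ii)] For all $b_0,\eta>0$ there are $C,\eps>0$ and $\gamma<1$ such that
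\[
\|\L_s^nv\|_1\le C\gamma^n\|v\|\qquad\text{and}\qquad\|\L_s^nv\|\le C|b|^{1+\eta}\gamma^n\|v\|
\]
for all $v\in\BV_p$, $n\ge0$, $|\sigma|<\eps$ and $|b|\ge b_0$.
\item[(iii)] The Dolgopyat inequality holds: there are $A,\eps>0$, $b_0>1$ and $\gamma<1$ such that $\|\L_s^n\|_b\le\gamma^n$ for all $|\sigma|<\eps$, $|b|\ge b_0$ and $n\ge A\log|b|$.
\end{itemize}
If they hold, then (iii) holds for every $b_0>1$.
\end{thm}

\begin{cor}\label{cor-main}
Suppose in addition that $\nu$ is Lebesgue measure, $p=1$, $\sup_{h\in\H}\Lip\Phi_h<\infty$, and $\varphi$ is not integrable. Then (ii) holds with $\eta=0$. Moreover, for $|b|\ge2$ and small $|\sigma|$,
\[
\|(I-\L_s)^{-1}\|_b\le C|b|^{C|\sigma|}\log|b| .
\]
\end{cor}

\begin{remark}
The hypotheses of \cite{BT} imply those of Corollary~\ref{cor-main}. Adler's condition gives $\|g_h\|\le C\inf_{\dom h}|h'|$. Since there are finitely many images and $\Lip\Phi_h$ is bounded, their exponential tail condition gives (A3). Proposition~\ref{prop-global} applies, because the images form a dense finite union of intervals. In their notation, it shows that an integrable roof has $|(\Phi_{h_1}-\Phi_{h_2})'|\le2C_2'\rho_0^{-n_0}$ for $h_1,h_2\in\H_{n_0}$. Their UNI constant $D$ is required to exceed this number, so their roofs are not integrable.
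\end{remark}

\begin{thm}\label{th-sharp}
In each of the following cases there is an example, with $p=1$, in which (i) holds and (iii) fails.
\begin{itemize}
\item[(a)] $F$ is the doubling map, $\nu$ is Lebesgue measure and $\varphi\ge1$ is Lipschitz.
\item[(b)] $F$ is piecewise affine with full branches, $\varphi(x)=1+x$, and (A1)--(A3) hold.
\end{itemize}
\end{thm}

\subsection{Application to suspension semiflows and skew products}

Under (A1)--(A2) there is a unique density $f\in\BV_p$ with $\L f=f$, up to null sets (see Appendix~\ref{app-flow}). Put $\mu=f\nu$. If $\varphi\ge1$, let $F_t$ be the suspension semiflow on $Y^\varphi=\{(y,u):0\le u<\varphi(y)\}$. It preserves $\mu^\varphi=(\mu\times du)/\bar\varphi$, where $\bar\varphi=\int\varphi\,d\mu$.

\begin{thm}\label{th-flow}
Assume (A1)--(A4), and that $\varphi\ge1$ is not integrable. There are $C,a>0$ such that
\[
\Big|\int v\cdot w\circ F_t\,d\mu^\varphi-\int v\,d\mu^\varphi\int w\,d\mu^\varphi\Big|\le Ce^{-at}\|v\|_{C^3(\R,\BV_p)}\|w\|_\infty,\qquad t\ge0,
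\]
whenever $w\in L^\infty(Y^\varphi)$ and $u\mapsto v(\cdot,u)$ is a $C^3$ map from $\R$ to $\BV_p$ supported in $[0,1]$.
\end{thm}

For the skew product $T(y,u)=(Fy,u+\varphi(y)\bmod1)$ with a non-integrable roof, expand $v=\sum_kv_k(y)e^{2\pi iku}$, and likewise $w$. Applying (ii) to each mode gives
\[
\Big|\int v\cdot w\circ T^n\,d\nu\,du-\int v_0\cdot w_0\circ F^n\,d\nu\Big|\le C\gamma^n\|w\|_\infty\sum_{k\ne0}\|v_k\| .
\]
So $T$ mixes exponentially when $F$ does. This replaces the stretched exponential rate of \cite{Es} by an exponential one. To enter our setting, cut the circle open, take $p=1/\beta$, and subtract an integer from $\varphi$ on each branch to make it bounded.

\section{Twisted transfer operators}\label{sec-twisted}

We need the Lasota--Yorke inequality with the norm inside the sum over branches.

\begin{prop}\label{prop-LY}
Assume (A1)--(A2). There are $C_1\ge1$ and $\rho<1$ such that for all $n\ge1$ and $v\in\BV_p$,
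\[
\sum_{h\in\H_n}\|\L_hv\|\le C_1\rho^n\|v\|+C_1\|v\|_1 .
\]
\end{prop}

The proof is in Appendix~\ref{app-LY}. We record three consequences, for $|b|\ge b_0$. First, $\|\L_{ib}v\|_1\le\|v\|_1$, and
\begin{equation}\label{eq-sup}
\sup|\L_{ib}^nv|\le C_1\rho^n\|v\|+C_1\|v\|_1 .
\end{equation}

Second, $\|e^{ib\Phi_h}\L_hv\|\le\|\L_hv\|+|b|\Var\Phi_h\sup g_h\sup|v|$. By (A3), $\sum_{h\in\H_N}\Var\Phi_h\sup g_h<\infty$ for each $N$. Taking $C_1\rho^N\le\frac12$, we get $\|\L_{ib}^Nv\|\le\frac12\|v\|+C|b|\sup|v|$, and $\|\L_{ib}^k\|\le C|b|$ for $k<N$. Iterating gives
\begin{equation}\label{eq-var}
\|\L_{ib}^nv\|\le C|b|\Big(\gamma^n\|v\|+\sum_{k\le n}\gamma^{n-k}\sup|\L_{ib}^kv|\Big).
\end{equation}
Together with \eqref{eq-sup}, this shows $\|\L_{ib}^n\|\le C|b|$.

Third, by (A3) the series $\L_s=\sum_he^{s\Phi_h}\L_h$ is holomorphic in operator norm for $|\sigma|<\eps_0$. There it satisfies $\sup|\L_sv|\le C\sup|v|$ and $\|\L_sv\|\le C\|v\|+C|s|\sup|v|$. Hence for some $\Lambda\ge1$,
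\begin{equation}\label{eq-crude}
\sup|\L_s^nv|\le\Lambda^n\sup|v|,\qquad\|\L_s^n\|\le\Lambda^n(1+|s|).
\end{equation}

\section{New ingredient: a Bernoulli representation}\label{sec-regen}

Fix $n_*$ with $C_0\lambda^{-n_*}\le\frac12$. For a non-degenerate compact interval $J$, put
\[
m=\frac{\nu|_J}{\nu(J)},\qquad\H_J=\{h:n(h)\ge n_*,\ J\subset\dom h\},\qquad\Omega=\{h\in\H_J:h(J)\subset J\}.
\]
Branches in $\H_J$ have Lipschitz constant at most $\frac12$. Conformality gives, for bounded $w$,
\begin{equation}\label{eq-split}
w\nu=\sum_{h\in\H_n}h_*\big((\L_hw)\,\nu\big).
\end{equation}
If $J\subset\dom h$, then $h_*m$ has density $(\nu(J)g_{n(h)})^{-1}1_{h(J)}$. This lies in $\BV_p$, because $g_h$ is bounded below on $J$.

\begin{lemma}\label{lem-regen}
Assume (A1)--(A2). Every non-empty open subset of $Y$ contains an interval $J$, called a \emph{base}, with the following property. There is $\rho_1<1$ such that for every $w\ge0$ with $\int w\,d\nu=1$ and $\|w\|\le R$, there is a probability vector $(\pi_h)_{h\in\H_J}$ with
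\begin{equation}\label{eq-regen}
w\nu=\sum_h\pi_h\,h_*m,\qquad\sum_{n(h)>n}\pi_h\le C_R\,\rho_1^n .
\end{equation}
\end{lemma}

\begin{proof}
Put $K=2C_1$, and divide $Y$ into $l\ge(4K)^p$ intervals $I_i$ of measure $1/l$. Apply transitivity $l$ times, shrinking the given open set each time. This yields a compact interval $J$ in that set and branches $e_1,\dots,e_l$ with $J\subset\dom e_i$ and $e_i(J)\subset I_i$. Let $\zeta_i$ be the density of $(e_i)_*m$. Fix $t\in(0,\frac12]$ with $t\zeta_i\le\frac12$ and $t\|\zeta_i\|\le K$ for all $i$, and fix $N$ with $4K\rho^N\le1$.

A \emph{family} is a collection $(w_h)_{h\in\H_n}$ of non-negative functions, with $w_h$ vanishing outside $\dom h$. It represents the measure $\sum_hh_*(w_h\nu)$. Put $Z=\sum\|w_h\|$ and $M=\sum\|w_h\|_1$. To \emph{advance} the family by $k$ steps, set $w_{h\tilde h}=\L_{\tilde h}w_h$ for $\tilde h\in\H_k$. By \eqref{eq-split} this preserves the represented measure and $M$. By Proposition~\ref{prop-LY}, the new value of $Z$ is at most $C_1\rho^kZ+C_1M$.

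Start from $w$ and advance by $n_1=n_1(R)\ge n_*$ steps, so that $Z\le KM$. The indices $h$ with $0<\|w_h\|\le2K\|w_h\|_1$ then carry at least half of the mass. For such $h$, H\"older's inequality gives
\[
\|w_h\|_1\le\frac1l\sum_i\Big(\inf_{I_i}w_h+\Var_p(w_h;I_i)\Big)\le\max_i\inf_{I_i}w_h+l^{-1/p}\|w_h\| .
\]
Hence $w_h\ge\frac12\|w_h\|_1$ on some $I_i$, and in particular $I_i\subset\dom h$. Subtract $t\|w_h\|_1\zeta_i$ from $w_h$. The result is non-negative, and the measure removed is $t\|w_h\|_1(he_i)_*m$, with $he_i\in\H_J$.

After doing this for all such $h$, we have a family with
\[
Z'\le2KM,\qquad M/2\le M'\le(1-t/2)M .
\]
Advancing by $N$ steps makes $Z'\le(4KC_1\rho^N+C_1)M'\le KM'$, so the procedure can be repeated. After $k$ rounds the remaining mass is at most $(1-t/2)^k$, and the branches removed so far have length at most $n_1+kN+\max_in(e_i)$. This proves \eqref{eq-regen}.
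\end{proof}

The support of $h_*m$ is $h(J)$. Therefore every decomposition of $m$ itself is carried by $\Omega$. Taking for $w$ a normalised indicator function, we also see that
\begin{equation}\label{eq-inside}
\text{every non-empty open $U\subset Y$ contains $e(J)$ for some $e\in\H_J$.}
\end{equation}

Next we improve the branches that occur. For $h\in\H$ put $\Xi(h)=2+\Lip\Phi_h$ in case (A4a), where we set $\beta=1$. In case (A4b) put
\[
\Xi(h)=2+\Lip\Phi_h+\sup|h'|^{-1}+\Hol_\beta(\log|h'|).
\]
Then $\Xi_*:=\sum_{h\in\H}\sup g_h\,\Xi(h)^{\eps_0}<\infty$. Extend $\Xi$ multiplicatively to all branches. A sum of numbers $\ge2$ is at most their product, so every branch satisfies
\begin{equation}\label{eq-Xi}
2^{n(h)}\le\Xi(h),\qquad\Lip\Phi_h\le C_0\Xi(h).
\end{equation}
In case (A4b), also $|h'|\ge\Xi(h)^{-1}$ and $\Hol_\beta(\log|h'|)\le C_0\Xi(h)$.

\begin{prop}\label{prop-regen}
Assume (A1)--(A4). Let $J$ be a base and $\Omega_0\subset\Omega$ a finite set. There are $C_2\ge1$ and $\delta>0$ such that every $w$ as in Lemma~\ref{lem-regen} has a decomposition $w\nu=\sum_{h\in\H_J}\pi_h\,h_*m$ with the following properties.
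\begin{itemize}
\item[(a)] If $\pi_h>0$, then $\Lip(\Phi_h|_J)\le C_2$, and in case (A4b) also $\Hol_\beta(\log|h'|\,|_J)\le C_2$.
\item[(b)] $\sum_h\pi_h\Xi(h)^\delta\le C_R$.
\item[(c)] For $w\nu=m$ the vector, which we denote by $q=(q_\omega)_{\omega\in\Omega}$, is positive on $\Omega_0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\pi^0$ be given by Lemma~\ref{lem-regen}. Since $\pi_h^0\le\int_{\range h}w\,d\nu\le R\sup g_h$, we have $\sum_{n(h)=n}\pi^0_h\Xi(h)^{\eps_0}\le R\,\Xi_*^n$. By H\"older's inequality and \eqref{eq-regen},
\[
\sum_{n(h)=n}\pi^0_h\Xi(h)^{\delta_0}\le(C_R\rho_1^{n-1})^{1-\delta_0/\eps_0}(R\,\Xi_*^n)^{\delta_0/\eps_0}.
\]
This is summable in $n$ for a small $\delta_0\in(0,\eps_0)$ independent of $w$. So $\pi^0$ satisfies (b) with exponent $\delta_0$.

For small $t>0$, the measure $m-t\sum_{a\in\Omega_0}a_*m$ has a non-negative density in $\BV_p$. Decomposing it and adding back the removed terms gives $m=\sum q^0_\omega\,\omega_*m$, where $q^0$ satisfies (b) and (c).

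To obtain (a) we regroup. Let $h_1,h_2,\dots$ be independent, with $h_1$ of law $\pi^0$ and the others of law $q^0$. Put $V_k=\sum_{i\le k}2^{-\beta(k-i)}\Xi(h_i)$, and let $T$ be the first $k\ge1$ with $V_k\le K$. We have $V_k^{\delta_0}\le2^{-\beta\delta_0}V_{k-1}^{\delta_0}+\Xi(h_k)^{\delta_0}$. So for large $K$, depending only on $q^0$, there is $\rho_2<1$ such that
\[
\E\big[V_k^{\delta_0}\mid h_1,\dots,h_{k-1}\big]\le\rho_2V_{k-1}^{\delta_0}\qquad\text{on }\{T>k-1\},\quad k\ge2 .
\]
Hence $\PP(T>k)\le C_R\rho_2^k$. We also require $K\ge\max_{\Omega_0}\Xi$.

Let $\pi$ be the law of $h=h_1\cdots h_T$. The limit point $\lim_kh_1\cdots h_k(x)$ has law $w\nu$, and the sequence $h_{T+1},h_{T+2},\dots$ is independent of $h$ and i.i.d.\ of law $q^0$. Thus $w\nu=\sum\pi_h\,h_*m$. By \eqref{eq-Xi} and the line after it, both quantities in (a) are at most $C_0V_T\le C_0K=:C_2$. Since $\E\,\Xi(h_1\cdots h_k)^{\delta_0}\le C_RC^k$ and $T$ has exponential tails, H\"older's inequality gives (b) for a smaller $\delta$. For (c), start from $\pi^0=q^0$ and note that $T=1$ when $h_1\in\Omega_0$.
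\end{proof}

\section{From non-integrability to UNI}\label{sec-uni}

The next lemma is a version for bases of a well-known dichotomy, cf.\ \cite{AGY,BE}.

\begin{lemma}\label{lem-uni}
Let $J$ be a base and suppose that $\varphi$ is not integrable. There are $a_1,a_2,e\in\Omega$ and $D\in(0,1]$ such that, for all large $N$, the function $\psi_N=\Phi_{a_1^{N-1}e}-\Phi_{a_2^{N-1}e}$ satisfies
\[
D|x-x'|\le|\psi_N(x)-\psi_N(x')|\le D^{-1}|x-x'|,\qquad x,x'\in J .
\]
\end{lemma}

\begin{proof}
Derivatives are taken outside a fixed countable set. For $a\in\Omega$, the derivatives $\Phi_{a^N}'=\sum_{k<N}(\Phi_a\circ a^k)'$ converge uniformly on $J$. The limit $\xi_a$ is bounded, continuous relative to the complement of the countable set, and satisfies $\xi_a=\Phi_a'+(\xi_a\circ a)\,a'$.

Suppose that all the $\xi_a$ coincide, and let $\theta$ be their primitive on $J$. It is almost $C^1$. Write $G_h=\Phi_h+\theta\circ h-\theta$; then $G_a$ is constant on $J$ for each $a\in\Omega$. Now let $h$ be any branch and $I=\{x\in J\cap\dom h:h(x)\in J\}$. By \eqref{eq-inside}, each open subinterval of $I$ contains $e(J)$ for some $e\in\Omega$. Then $he\in\Omega$, so $G_h\circ e=G_{he}-G_e$ is constant on $J$. Thus $G_h'$ vanishes on a dense union of subintervals of $I$. As $G_h$ is almost $C^1$, it is constant on $I$. So $\varphi$ is integrable, a contradiction.

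Hence there are $a_1,a_2\in\Omega$ and an open interval $U\subset J$ on which $\xi_{a_1}-\xi_{a_2}$ has constant sign and is bounded away from $0$. The same holds for $\Phi_{a_1^{N-1}}'-\Phi_{a_2^{N-1}}'$, uniformly in large $N$. Choose $e\in\Omega$ with $e(J)\subset U$. Then $\psi_N=(\Phi_{a_1^{N-1}}-\Phi_{a_2^{N-1}})\circ e$, and $e$ is bi-Lipschitz on $J$.
\end{proof}

From here to the end of Section~\ref{sub-strip}, $\varphi$ is not integrable. Fix a base $J$ and branches $a_1,a_2,e$ as in Lemma~\ref{lem-uni}. By \eqref{eq-inside} we can also fix $a_3,a_4\in\Omega$ with $a_3(J)\cap a_4(J)=\emptyset$. Apply Proposition~\ref{prop-regen} with $\Omega_0=\{a_1,a_2,a_3,a_4,e\}$, and put $q_*=\min_{\Omega_0}q>0$.

\section{Invariance of the cone and cancellation lemma}\label{sec-cancel}

For $b,\tau\in\R$, define operators on bounded Borel functions on $J$ by
\[
P_{b,\tau}v=\sum_\omega q_\omega\,e^{i\tau n(\omega)+ib\Phi_\omega}\,v\circ\omega,\qquad Pv=\sum_\omega q_\omega\,v\circ\omega .
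\]
The parameter $\tau$ will keep track of time. Note that $\int Pv\,dm=\int v\,dm$. Let $\CC_b$ be the set of pairs $(u,v)$ of bounded Borel functions on $J$ such that
\[
|v(x)|\le u(x),\qquad|v(x')-v(x)|\le4C_2|b|\,|x-x'|\,u(x)\qquad\text{for all }x,x'\in J .
\]
No regularity of $u$ is required. Given $(u_0,v_0)\in\CC_b$ and $c\in(0,\frac14]$, define
\begin{equation}\label{eq-uv}
v_j=P_{b,\tau}v_{j-1},\qquad u_j^2=\max\big\{|v_j|^2,\ (1-c)P(u_{j-1}^2)\big\},\qquad u_j\ge0 .
\end{equation}

\begin{lemma}\label{lem-cone}
We have $(u_j,v_j)\in\CC_b$ for all $j$.
\end{lemma}

\begin{proof}
Each $\omega$ with $q_\omega>0$ has $\Lip\omega\le\frac12$ and $\Lip(\Phi_\omega|_J)\le C_2$. By induction,
\[
|v_j(x')-v_j(x)|\le(2C_2+C_2)|b|\,|x-x'|\,Pu_{j-1}(x).
\]
Moreover $Pu_{j-1}\le(P(u_{j-1}^2))^{1/2}\le(1-c)^{-1/2}u_j\le\frac43u_j$.
\end{proof}

Let $B_j=\{|v_j|^2>(1-c)P(u_{j-1}^2)\}$ be the set where no cancellation occurs at step $j$. Since $|v_j|^2\le P(u_{j-1}^2)$, we have
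\begin{equation}\label{eq-chi}
u_j^2\le\chi_j\,P(u_{j-1}^2),\qquad\text{where }\chi_j=1-c\,1_{J\setminus B_j}.
\end{equation}
Call a set \emph{$(\kappa,r)$-sparse} if no two of its points are at a distance in $[\kappa r,r]$.

\begin{lemma}\label{lem-cancel}
Let $b_0>0$ and $\kappa\in(0,1)$, and put $r_0=\min\{D,b_0|J|/2\}$. There are $N\ge1$ and $c\in(0,\frac14]$ such that $B_j$ is $(\kappa,r_0/|b|)$-sparse for all $j\ge N$, $|b|\ge b_0$, $\tau\in\R$ and $(u_0,v_0)\in\CC_b$.
\end{lemma}

\begin{proof}
Choose $N$ so large that Lemma~\ref{lem-uni} applies and $\eps_1:=8C_2r_02^{-N}<D\kappa r_0/8$. Then choose $c$ so small that $Nc\le\frac12$ and $\eps_2:=(2Ncq_*^{-N})^{1/2}<D\kappa r_0/16$. Write $(u,v)=(u_{j-N},v_{j-N})$ and $h_i=a_i^{N-1}e$ for $i=1,2$.

Fix $x\in B_j$. Let $h$ be a composition of $N$ independent branches of law $q$, and put $z_h(x)=e^{i\tau n(h)+ib\Phi_h(x)}v(hx)$. Then $\E z_h(x)=v_j(x)$. Put $W=\E\,u(hx)^2=P^N(u^2)(x)$. By \eqref{eq-uv} and the definition of $B_j$,
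\[
|v_j(x)|^2>(1-c)^NW\ge(1-Nc)W .
\]
In particular $v_j(x)\neq0$, and
\[
\E\Big[|z_h(x)-v_j(x)|^2+\big(u(hx)^2-|v(hx)|^2\big)\Big]=W-|v_j(x)|^2\le2Nc\,|v_j(x)|^2 .
\]
Both terms in the expectation are non-negative, and $h=h_i$ with probability at least $q_*^N$. So for $h=h_i$ each term is at most $\eps_2^2|v_j(x)|^2$. It follows that
\begin{equation}\label{eq-aligned}
\Big|\frac{z_{h_i}(x)}{v_j(x)}-1\Big|\le\eps_2,\qquad0<u(h_ix)\le2|v(h_ix)|,\qquad i=1,2 .
\end{equation}

Suppose that $x,x'\in B_j$ satisfy $\kappa r_0\le|b|\,|x-x'|\le r_0$. The cone condition and \eqref{eq-aligned} give $|v(h_ix')/v(h_ix)-1|\le\eps_1$. Now
\[
e^{ib(\psi_N(x)-\psi_N(x'))}=\frac{z_{h_1}(x)}{z_{h_2}(x)}\cdot\frac{z_{h_2}(x')}{z_{h_1}(x')}\cdot\frac{v(h_1x')}{v(h_1x)}\cdot\frac{v(h_2x)}{v(h_2x')} .
\]
If $|z-1|\le t<1$, then $|\arg z|\le2t$. So the right-hand side has argument at most $8\eps_2+4\eps_1<D\kappa r_0$ in absolute value. But Lemma~\ref{lem-uni} gives $D\kappa r_0\le|b|\,|\psi_N(x)-\psi_N(x')|\le1$, a contradiction.
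\end{proof}

\section{Sparse sets and $L^2$ contraction}\label{sec-sparse}

Let $\omega_1,\omega_2,\dots$ be independent of law $q$, and let $\F_k$ be generated by $\omega_1,\dots,\omega_k$. Put
\[
H_{j,k}=\omega_{j+1}\cdots\omega_k,\qquad X_j=\lim_{k\to\infty}H_{j,k}(x),\quad x\in J .
\]
Then $X_j$ has law $m$, it is independent of $\F_j$, and $X_{j-1}=\omega_j(X_j)$.

\begin{lemma}\label{lem-sparse}
There is $\kappa\in(0,1)$ with the following property. For each $c\in(0,\frac14]$ there are $C$ and $\gamma<1$ such that, for all $0<r\le|J|/2$ and all $(\kappa,r)$-sparse Borel sets $B_0,B_1,\ldots\subset J$,
\[
\E\prod_{j<n}\big(1-c\,1_{J\setminus B_j}(X_j)\big)\le C\gamma^n .
\]
\end{lemma}

\begin{proof}
\textbf{Case (A4a).} Take $\kappa=\frac1{20}$, and put $\tilde\chi_j=1-c\min\{1,\dist(\cdot,B_j)/r\}$. This function dominates $1-c1_{J\setminus B_j}$, and $\Lip(\log\tilde\chi_j)\le1/(2r)$. Let $w_{-1}=1$ and $w_j=\tilde\chi_jPw_{j-1}$. The expectation to be bounded is at most $\int w_{n-1}\,dm$. Since $P$ halves the Lipschitz constant of the logarithm, induction gives $\Lip(\log Pw_j)\le1/(2r)$.

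Divide $J$ into intervals $Q$ with $r/2\le|Q|\le r$. Each set $B_j\cap Q$ has diameter at most $\kappa r$. So the points of $Q$ at distance at least $\kappa r$ from $B_j$ have length at least $|Q|-5\kappa r\ge|Q|/2$. At these points $\tilde\chi_j\le1-c\kappa$, and $Pw_{j-1}$ varies on $Q$ by a factor less than $2$. As $m$ is normalised Lebesgue measure, $\int w_j\,dm\le(1-c\kappa/4)\int w_{j-1}\,dm$.

\medskip\noindent
\textbf{Case (A4b).} Put $\ell_k=\log\Xi(\omega_k)$, so that $\PP(\ell_k>t)\le Ce^{-\delta t}$ for all $t\in\R$. By Proposition~\ref{prop-regen}(a), the oscillation of $\log|H_{j,k}'|$ on $J$ is at most $\Delta=C_2/(1-2^{-\beta})$. Let $S(j,k)=-\log\sup_J|H_{j,k}'|$, with $S(j,j)=0$. For $j<k$,
\begin{equation}\label{eq-S}
\log2\le S(j,k)-S(j,k-1)\le\Delta+\ell_k,\qquad S(j,k)-S(j+1,k)\ge\log2 .
\end{equation}

Put $L=\log(1/r)>0$. We define stopping times $t_i$ and $\F_{t_i}$-measurable indices $j_i\le t_i$ with $S(j_i,t_i)<L$. Start with $j_0=t_0=0$, and set
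\[
k_i=\min\{k>t_i:S(j_i,k)\ge L\},\qquad t_{i+1}=k_i+1,\qquad j_{i+1}=\min\{j>j_i:S(j,t_{i+1})<L\}.
\]
Let $O_i=S(j_i,k_i)-L\ge0$ be the overshoot. If $O_i>t$, then for some $k\ge t_i$ we have $S(j_i,k)<L$ and $\ell_{k+1}>t-\Delta+L-S(j_i,k)$. The numbers $L-S(j_i,k)$ are $\F_k$-measurable and at least $\log2$ apart, and $\ell_{k+1}$ is independent of $\F_k$. Therefore
\begin{equation}\label{eq-over}
\PP(O_i>t\mid\F_{t_i})\le C\sum_{l\ge0}e^{-\delta(t+l\log2)}\le Ce^{-\delta t},
\end{equation}
uniformly in $r$ and $i$.

By \eqref{eq-S}, $(j_{i+1}-j_i-1)\log2\le O_i+\Delta+\ell_{k_i+1}$. So $\E[e^{\delta_1(j_{i+1}-j_i)}\mid\F_{t_i}]\le C$ for some $\delta_1>0$. By Markov's inequality, there is $\delta_2>0$ such that
\begin{equation}\label{eq-stages}
\PP(j_l>n)\le C\gamma^n\qquad\text{for }l=\lfloor\delta_2n\rfloor .
\end{equation}

Choose $t_*>0$ for which the bound in \eqref{eq-over} is at most $\frac12$, and put
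\[
\kappa=e^{-t_*-\Delta}\dist\big(a_3(J),a_4(J)\big).
\]
If $O_i\le t_*$, then $H=H_{j_i,k_i}$ satisfies $re^{-t_*-\Delta}\le|H'|\le r$ on $J$. Any point of $Ha_3(J)$ and any point of $Ha_4(J)$ are then at a distance in $[\kappa r,r]$. So $B_{j_i}$ misses at least one of these two intervals.

Call stage $i$ \emph{successful} if $H_{j_i,t_{i+1}}(J)\cap B_{j_i}=\emptyset$. This event is $\F_{t_{i+1}}$-measurable and implies $X_{j_i}\notin B_{j_i}$. Since $\omega_{k_i+1}$ is independent of $\F_{k_i}$, its conditional probability given $\F_{t_i}$ is at least $q_*/2$. The $j_i$ are strictly increasing. So the expectation in the lemma is at most $(1-cq_*/2)^l+\PP(j_l>n)$, and \eqref{eq-stages} finishes the proof.
\end{proof}

\begin{prop}\label{prop-L2}
For every $b_0>0$ there are $C$ and $\gamma<1$ such that
\[
\|P_{b,\tau}^n(e^{ib\Phi})\|_{L^2(m)}\le C\gamma^n
\]
for all $n\ge0$, $|b|\ge b_0$, $\tau\in\R$ and all $\Phi:J\to\R$ with $\Lip\Phi\le C_2$.
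\end{prop}

\begin{proof}
Take $\kappa$ from Lemma~\ref{lem-sparse}, and then $N$ and $c$ from Lemma~\ref{lem-cancel}. Start \eqref{eq-uv} from $(u_0,v_0)=(1,e^{ib\Phi})\in\CC_b$. Iterating \eqref{eq-chi} gives, for $n\ge N$,
\[
\int|v_n|^2\,dm\le\int u_n^2\,dm\le\E\prod_{j=N}^n\chi_j(X_j).
\]
The sets $B_j$ with $j\ge N$ are $(\kappa,r)$-sparse for $r=r_0/|b|\le|J|/2$. The process $(X_j)$ is stationary, so Lemma~\ref{lem-sparse} applies.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}

\subsection{The $L^1$ bound on the imaginary axis}

We show that (i) implies
\begin{equation}\label{eq-L1}
\|\L_{ib}^nv\|_1\le C\gamma^n\|v\|,\qquad|b|\ge b_0 .
\end{equation}
A real $v$ with $\|v\|\le1$ is the difference of $v+2\cdot1_Y\ge1_Y$ and $2\cdot1_Y$. So it suffices to treat $w\ge0$ with $\int w\,d\nu=1$ and $\|w\|\le5$. Let $\pi$ be its decomposition from Proposition~\ref{prop-regen}. Let $h$ have law $\pi$ and be independent of the $\omega_i$. Then $X=h(X_0)$ has law $w\nu$, and for Borel $G$ with $|G|\le1$,
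\[
\int\L_{ib}^nw\cdot G\,d\nu=\E\big[e^{ib\varphi_n(X)}G(F^nX)\big].
\]

Let $T_k$ be the length of $hH_{0,k}$. By \eqref{eq-Xi} and Proposition~\ref{prop-regen}(b), $\E\,2^{\delta T_k}\le C^{k+1}$. So there is $\delta_3>0$ such that $\PP(T_k>n)\le C\gamma^n$ for $k=\lfloor\delta_3n\rfloor$.

On the event $T_k=t\le n$ we have $F^tX=X_k$, and therefore
\[
e^{ib\varphi_n(X)}G(F^nX)=e^{ib\Phi_{hH_{0,k}}(X_k)}G_t(X_k),\qquad G_t=e^{ib\varphi_{n-t}}\,G\circ F^{n-t}.
\]
The point $X_k$ has law $m$ and is independent of $h,\omega_1,\dots,\omega_k$. So this event contributes
\[
\int_JG_t(x)\,\E\big[1_{\{T_k=t\}}e^{ib\Phi_{hH_{0,k}}(x)}\big]\,dm(x)
=\frac1{2\pi}\int_0^{2\pi}\sum_h\pi_h\,e^{i\tau(n(h)-t)}\int_JG_t\,P_{b,\tau}^k(e^{ib\Phi_h})\,dm\,d\tau .
\]
By Proposition~\ref{prop-L2}, this is at most $C\gamma^k$ in absolute value. Summing over $t\le n$ and taking the supremum over $G$ proves \eqref{eq-L1}.

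\subsection{The strong norm and the strip: (i)$\Rightarrow$(ii)$\Rightarrow$(iii)}\label{sub-strip}

Apply \eqref{eq-sup} to $\L_{ib}^{\lfloor n/2\rfloor}v$. Using \eqref{eq-L1} and $\|\L_{ib}^k\|\le C|b|$, we get $\sup|\L_{ib}^nv|\le C|b|\gamma^n\|v\|$. Then \eqref{eq-var} gives $\|\L_{ib}^n\|\le C|b|^2\gamma^n$. We may assume $\eta\le1$. Taking a weighted geometric mean with $\|\L_{ib}^n\|\le C|b|$, we obtain $\|\L_{ib}^n\|\le C|b|^{1+\eta}\gamma^{\eta n}$. This proves (ii) for $\sigma=0$ and every $b_0$.

For $\sigma\ne0$ we use the two-constants theorem on a half-disc. Let $\Psi$ be a holomorphic Banach space valued function near the disc $|z|\le R$. Suppose its norm is at most $M_1$ on the vertical diameter and at most $M_2$ on the disc. Then
\begin{equation}\label{eq-two}
\|\Psi(\sigma)\|\le M_1^{1-t}M_2^{t},\qquad t=\tfrac4\pi\arctan(|\sigma|/R),\quad-R<\sigma<R .
\end{equation}
Apply this to $\Psi(z)=\L_{ib+z}^nv$ with $R=\frac12\min\{\eps_0,b_0\}$, once in $L^1(\nu)$ and once in $\BV_p$. Take $M_1$ from the case $\sigma=0$ (with $b_0/2$ in place of $b_0$) and $M_2$ from \eqref{eq-crude}. The rate $\gamma$ is replaced by $\gamma^{1-t}\Lambda^t$, which is uniformly less than $1$ for small $|\sigma|$. The power of $|b|$ does not increase. This proves (ii).

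Finally, (ii) with $\eta=1$ gives $\|\L_s^n\|_b\le C|b|^3\gamma^n$. For $|b|\ge b_0>1$, this is at most $\gamma^{n/2}$ when $n\ge A\log|b|$ with $A$ large. This is (iii).

\subsection{Necessity: (iii)$\Rightarrow$(i)}

The next lemma uses only (A2) and the conclusion (iii). It will also serve in Section~\ref{sec-sharp}.

\begin{lemma}\label{lem-anti}
Suppose that (iii) holds. There is $\delta_4\in(0,1)$ such that for every interval $J$, every Lipschitz $\theta:J\to\R$, and all $t\in\R$ and $n\ge1$,
\[
\nu\big\{x\in J\cap F^{-n}J:\ |\varphi_n(x)+\theta(x)-\theta(F^nx)-t|\le e^{-\delta_4n}\big\}\le C_{J,\theta}\,e^{-\delta_4n}.
\]
\end{lemma}

\begin{proof}
Since $\L_{ib}$ contracts $L^1(\nu)$, (iii) gives $\|\L_{ib}^nv\|_1\le C|b|^{A'}\gamma^n\|v\|$ for some $A'$, all $n$ and all $|b|\ge b_0$. Let $\varrho$ be the image of $\nu|_{J\cap F^{-n}J}$ under $\varphi_n+\theta-\theta\circ F^n$. Its Fourier transform is
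\[
\hat\varrho(b)=\int_J\L_{ib}^n(e^{ib\theta}1_J)\,e^{-ib\theta}\,d\nu .
\]
This is bounded by $1$, and by $C|b|^{A'+1}\gamma^n$ for $|b|\ge b_0$. Integrating against the Fej\'er kernel gives, for $T\ge1$,
\[
\varrho\big([t-T^{-1},t+T^{-1}]\big)\le\frac CT\int_{-T}^T|\hat\varrho(b)|\,db\le\frac CT+CT^{A'+1}\gamma^n .
\]
Take $T=e^{\delta_4n}$ with $e^{\delta_4(A'+2)}\gamma\le1$.
\end{proof}

Suppose that (iii) holds and that $\varphi$ is integrable. We may shrink the interval $J$ of Definition~\ref{def-int} to a base. Write $m=\sum q_\omega\,\omega_*m$ by Lemma~\ref{lem-regen}, and define $\omega_i$ and $X_j$ as in Section~\ref{sec-sparse}. For each $\omega\in\Omega$, the function $\Phi_\omega+\theta\circ\omega-\theta$ is a constant $c_\omega$ on $J$. Choose a finite set $\Omega_1\subset\Omega$ with $q(\Omega_1)>e^{-\delta_4}$.

With probability $q(\Omega_1)^k$, all of $\omega_1,\dots,\omega_k$ lie in $\Omega_1$. On this event the pair $(n,t)=(\sum_{i\le k}n(\omega_i),\sum_{i\le k}c_{\omega_i})$ takes at most $(k+1)^{\#\Omega_1}$ values. Moreover $F^nX_0=X_k\in J$ and $\varphi_n(X_0)+\theta(X_0)-\theta(X_k)=t$. So for some $n\ge k$ and some $t$, the set in Lemma~\ref{lem-anti} has measure at least $\nu(J)\,q(\Omega_1)^k(k+1)^{-\#\Omega_1}$. For large $k$ this contradicts the lemma. The proof of Theorem~\ref{th-main} is complete.\qed

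\begin{proof}[Proof of Corollary~\ref{cor-main}]
Here $\Lip\Phi_h$ is bounded over all branches, and
\[
\|e^{ib\Phi_h}\L_hv\|\le\|\L_hv\|+|b|\Lip\Phi_h\,\|\L_hv\|_1 .
\]
Summing over $h\in\H_n$ and using Proposition~\ref{prop-LY} gives $\|\L_{ib}^nv\|\le C\rho^n\|v\|+C|b|\,\|v\|_1$. Apply this to $\L_{ib}^{\lfloor n/2\rfloor}v$ and use \eqref{eq-L1}. We get $\|\L_{ib}^n\|\le C|b|\gamma^n$, and \eqref{eq-two} extends this to a strip.

The same inequality gives $\|\L_{ib}^n\|_b\le C$ for all $n$. By \eqref{eq-crude} and \eqref{eq-two}, $\|\L_s^n\|_b\le C(\Lambda^n|b|^2)^{C|\sigma|}$. Use this bound in the Neumann series for $n<A\log|b|$, and use (iii) for the remaining terms.
\end{proof}

\section{Sharpness}\label{sec-sharp}

\begin{remark}
In the setting of Corollary~\ref{cor-main}, neither the factor $|b|$ nor the time $\log|b|$ can be improved. If $v$ is the indicator of a compact subinterval of some $a\in\alpha$ on which $\varphi$ is not constant, then $\|\L_{ib}v\|\ge C^{-1}|b|-C$. Next fix $\omega\in\Omega$, so that $|\omega^n(J)|\ge C^{-n}$. For $n\le C^{-1}\log|b|$, let $v$ be the indicator of a subinterval of $\omega^n(J)$ of length $1/|b|$. Since $F^n$ is injective on this interval, $\|\L_{ib}^nv\|_1=1/|b|\ge\frac13\|v\|_b$.
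\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
(a) For $k\ge1$, let $U_k$ be the set of points whose first $l_k$ binary digits contain no run of $2k$ zeros. Here $l_k$ is a multiple of $k$ so large that $|U_k|\le2^{-k-2}$. Put
\[
E=[\tfrac12,1]\setminus\bigcup_kU_k,\qquad\varphi(x)=1+|E\cap[0,x]| .
\]
Then $|E|\ge\frac14$, $\varphi$ is Lipschitz, and $\varphi$ takes at most $2^{l_k}$ values on $U_k$.

Let $n$ be a multiple of $k$, and cut the first $n+l_k$ digits of $x$ into groups of $k$. With probability $(1-2^{-k})^{(n+l_k)/k}$, no group consists only of zeros. In that case $F^ix\in U_k$ for all $i<n$, and $\varphi_n(x)$ takes one of at most $(n+1)^{2^{l_k}}$ values. If $(1-2^{-k})^{1/k}>e^{-\delta_4}$ and $n\to\infty$, this contradicts Lemma~\ref{lem-anti} with $J=Y$ and $\theta=0$. So (iii) fails.

Suppose that $\varphi$ is integrable, with data $J$ and $\theta$. Fix a branch $h$ with range in $J$, and let $h_0(x)=x/2$. For every branch $\tilde h$, the function $\Phi_{hh_0^n\tilde h}+\theta\circ hh_0^n\tilde h-\theta$ is constant on the interior of $J$. Also $\Phi_{h_0^n}$ is constant. Letting $n\to\infty$, we find that $\Phi_{\tilde h}-\theta$ is constant there. The choice $\tilde h=h_0$ shows that $\theta$ is constant, so $\Phi_{\tilde h}'=0$ a.e.\ on $J$ for every $\tilde h$. But $\Phi_{\tilde h}'\ge\tilde h'\cdot1_E\circ\tilde h$, and by ergodicity the sets $\tilde h(J)$ cover almost all of $Y$. This contradicts $|E|>0$.

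\medskip
(b) Put $n_k=k^22^{k^3}$. Divide $Y$ into consecutive intervals $a_1,a_2,\dots$ with $|a_k|=e^{-n_k}$ for $k\ge2$. Let $F$ map each of them affinely and increasingly onto $(0,1)$. Let $g=2^{-k}$ on $a_k$, and let $\nu$ be the corresponding Bernoulli measure. Then (A1)--(A3) hold. If $\varphi$ were integrable, then iterating the $k$-th inverse branch in Proposition~\ref{prop-global} would give $\theta'=|a_k|/(1-|a_k|)$ a.e.\ for every $k$, which is impossible.

Let $n=n_k$, and cut the first $n$ symbols of the itinerary into groups of $k^2$. Let $G_k$ be the set where all these symbols are at most $k$ and each group ends with $k$. As $k\to\infty$,
\[
\nu(G_k)\ge(1-2^{-k})^n\,2^{-n/k}=e^{-o(n)} .
\]
On $G_k$, each $F^ix$ with $i<n$ is determined up to $e^{-n}$ by the group containing the $i$-th symbol. There are at most $k^{k^2}$ possible groups. So $\varphi_n(G_k)$ is covered by $(n+1)^{k^{k^2}}=e^{o(n)}$ intervals of length $ne^{-n}$. By Lemma~\ref{lem-anti}, (iii) fails.
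\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop-LY}}\label{app-LY}

The argument follows Rychlik \cite{R}, with an extra step for $p>1$; the use of $p$-variation for H\"older weights goes back to Keller \cite{Ke}. The product rule gives $\|\L_hv\|\le2\|g_h\|\,\|v\|$. Since $\L_{h\tilde h}=\L_{\tilde h}\L_h$ and $g_h=\L_h1_Y$, it follows that $\sum_{h\in\H_n}\|g_h\|<\infty$ for every $n$.

We first claim that for each branch $h$ there is $C_h$ such that
\begin{equation}\label{eq-branch}
\|\L_hv\|\le10\sup g_h\,\Var_p(v;\range h)+C_h\|v\|_1 .
\end{equation}
The quantity $\Var_p(g_h;\cdot)^p$ is superadditive over disjoint intervals. So it tends to $0$ on open intervals shrinking to any point from one side. By compactness, $\dom h$ can be divided into finitely many open or half-open intervals $Q$ with $\Var_p(g_h;Q)\le2\sup g_h$.

Let $\bar v_Q$ be the $\nu$-average of $v$ over $h(Q)$. The function $\sum_Q\bar v_Qg_h1_Q$ has norm at most $C_h\|v\|_1$. The remainder is $\sum_Qr_Q$, where $r_Q=g_h\,(v\circ h-\bar v_Q)1_Q$. The product rule on $Q$, together with the jumps at its two ends, gives $\|r_Q\|\le5\sup g_h\Var_p(v;h(Q))$. Each increment of $\sum_Qr_Q$ involves at most two of the $r_Q$. So its norm is at most $2(\sum_Q\|r_Q\|^p)^{1/p}$, and \eqref{eq-branch} follows by superadditivity.

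Let $Z_n(v)=\sum_{h\in\H_n}\|\L_hv\|$ and $\Sigma_n=\sum_{h\in\H_n}\sup g_h$. Use \eqref{eq-branch} for a large finite set of branches, and the product rule for the rest. The ranges are disjoint, so H\"older's inequality gives
\[
Z_n(v)\le\tau_n\|v\|+C_n'\|v\|_1,\qquad\tau_n=11\,\Sigma_n^{1-1/p}(\sup g_n)^{1/p}.
\]
Since $\sum_{h\in\H_k}\|\L_hv\|_1=\|v\|_1$, we deduce
\begin{equation}\label{eq-iter}
Z_{k+n}(v)\le\tau_nZ_k(v)+C_n'\|v\|_1 .
\end{equation}

By submultiplicativity, the limits $\Sigma=\lim\Sigma_n^{1/n}$ and $\vartheta=\lim(\sup g_n)^{1/n}<1$ exist. As $\Sigma_k\le Z_k(1_Y)$, iterating \eqref{eq-iter} gives $\Sigma^n\le\max\{1,\tau_n\}$. Letting $n\to\infty$, we get $\Sigma\le\max\{1,\Sigma^{1-1/p}\vartheta^{1/p}\}$, which forces $\Sigma\le1$. Hence $\tau_n\le\frac12$ for some $n$. Iterating \eqref{eq-iter} with this $n$ proves the proposition.\qed

\section{Proof of Proposition~\ref{prop-global}}\label{app-global}

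If $\varphi=\theta\circ F-\theta+\chi$, then Definition~\ref{def-int} holds with $J=Y$.

Conversely, let $J$ and $\theta_0$ be as in Definition~\ref{def-int}. Put $M=\sup_n\sup_{h\in\H_n}\Lip\Phi_h$, which is finite by (A1). Let $h_1,h_2$ be branches of length at least $n$, and let $U\subset\dom h_1\cap\dom h_2$ be an open interval. Using transitivity three times, we find branches $\tilde h_1,\tilde h_2,e$ and an open interval $V\subset J\cap\dom e$ with $e(V)\subset U$ and $\tilde h_ih_ie(V)\subset J$. Subtract the identities of Definition~\ref{def-int} for the two branches $\tilde h_ih_ie$. On $e(V)$ this gives
\[
\Phi_{h_1}-\Phi_{h_2}=(\Phi_{\tilde h_2}+\theta_0\circ\tilde h_2)\circ h_2-(\Phi_{\tilde h_1}+\theta_0\circ\tilde h_1)\circ h_1+\text{const}.
\]
The right-hand side has Lipschitz constant at most $C\lambda^{-n}$, with $C$ depending only on $M$, $C_0$ and $\Lip\theta_0$. Since $U$ is arbitrary and the $\Phi_{h_i}$ are almost $C^1$, we get $|\Phi_{h_1}'-\Phi_{h_2}'|\le C\lambda^{-n}$ on $\dom h_1\cap\dom h_2$, outside a countable set.

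By hypothesis and induction on $n$, all but countably many $x$ lie in the domain of some $h_n\in\H_n$ for every $n$. So $\xi(x)=\lim_n\Phi_{h_n}'(x)$ exists, does not depend on the choice of the $h_n$, and defines a Borel function with $|\xi|\le M$. For $h\in\H$, pass to the limit in $\Phi_{h_nh}'=(\Phi_{h_n}'\circ h)\,h'+\Phi_h'$. This gives $\xi=(\xi\circ h)\,h'+\Phi_h'$ on $\dom h$, outside a countable set. With $\theta(x)=\int_0^x\xi$, the function $\Phi_h+\theta\circ h-\theta$ is therefore constant on $\dom h$, as required.\qed

\section{Proof of Theorem~\ref{th-flow}}\label{app-flow}

We use the usual Laplace transform argument, cf.\ \cite{BalVal,AM}, and work modulo $\nu$-null sets. The unit ball of $\BV_p$ is relatively compact in $L^1(\nu)$. By Proposition~\ref{prop-LY} and Hennion's theorem \cite{He}, $\L$ is power bounded with essential spectral radius less than $1$. Since $\L^*\nu=\nu$, the number $1$ is an isolated, semisimple eigenvalue.

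If $f$ is a real fixed function, then $\L|f|\ge|f|$ with equal integrals, so $f^+$ and $f^-$ are fixed. If both were non-zero, each would be bounded below on an interval, and by transitivity they would be positive on a common interval. This is absurd. So the eigenvalue $1$ is simple, with a non-negative eigenfunction $f$, which we normalise by $\int f\,d\nu=1$.

For $s$ near $0$, $\L_s$ thus has a simple eigenvalue $1+\bar\varphi s+O(s^2)$, and no other spectrum near $1$. Combine this with Theorem~\ref{th-main}(ii), for small $b_0$ and $\eta=\frac12$. We obtain $a\in(0,\eps_0)$ such that $(I-\L_{-s})^{-1}$ is meromorphic near the strip $|\sigma|\le a$, with norm $O(|b|^{3/2})$ for large $|b|$. Its only pole is a simple one at $0$, with residue $v\mapsto\bar\varphi^{-1}f\int v\,d\nu$.

Extend $w$ by zero outside $Y^\varphi$, and put
\[
K(t)=\bar\varphi^{-1}\sum_{n\ge0}\iint v(y,u)\,w\big(F^ny,u+t-\varphi_n(y)\big)\,du\,d\mu(y).
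\]
This function is bounded and continuous, vanishes for $t<-1$, and equals $\int v\cdot w\circ F_t\,d\mu^\varphi$ for $t\ge0$. For $0<\sigma\le a$,
\[
\int_\R e^{-st}K(t)\,dt=\bar\varphi^{-1}\int(I-\L_{-s})^{-1}(fv_s)\cdot w_s\,d\nu,
\]
where $v_s=\int e^{su}v(\cdot,u)\,du$ and $w_s=\int e^{-su}w(\cdot,u)\,du$. In the strip, $\|v_s\|\le C(1+|b|)^{-3}\|v\|_{C^3(\R,\BV_p)}$, and $\|w_s\|_1\le C\|w\|_\infty$ by (A3). So the transform is $O(|b|^{-3/2})$. We may therefore invert it along $\sigma=a$ and move the contour to $\sigma=-a$. The residue at $0$ is $\int v\,d\mu^\varphi\int w\,d\mu^\varphi$, and the remaining integral is at most $Ce^{-at}\|v\|_{C^3(\R,\BV_p)}\|w\|_\infty$.\qed

\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz, Z. Wang, \emph{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures}, arXiv:2306.01275.

\bibitem{AM} V. Ara\'ujo, I. Melbourne, \emph{Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor}, Ann. Henri Poincar\'e 17 (2016).

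\bibitem{AGY} A. Avila, S. Gou\"ezel, J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES 104 (2006), 143--211.

\bibitem{BS} S. Baker, T. Sahlsten, \emph{Spectral gaps and Fourier dimension for self-conformal sets with overlaps}, arXiv:2306.01389.

\bibitem{BalVal} V. Baladi, B. Vall\'ee, \emph{Exponential decay of correlations for surface semi-flows without finite Markov partitions}, Proc. Amer. Math. Soc. 133 (2005), 865--874.

\bibitem{BT} H. Bruin, D. Terhesiu, \emph{The Dolgopyat inequality in bounded variation for non-Markov maps}, Stoch. Dyn. 18 (2018), 1850006; arXiv:1604.07013.

\bibitem{Bu} O. Butterley, \emph{Exponential mixing for singular skew-products}, arXiv:2308.13618.

\bibitem{BE} O. Butterley, P. Eslami, \emph{Exponential mixing for skew products with discontinuities}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1405.7008.

\bibitem{DV} D. Daltro, P. Varandas, \emph{Exponential decay of correlations for Gibbs measures on attractors of Axiom A flows}, arXiv:2104.11839.

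\bibitem{D} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.

\bibitem{Es} P. Eslami, \emph{Stretched-exponential mixing for $C^{1+\alpha}$ skew products with discontinuities}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1405.6981.

\bibitem{G} S. Gou\"ezel, \emph{Local limit theorem for nonuniformly partially hyperbolic skew-products and Farey sequences}, Duke Math. J. 147 (2009).

\bibitem{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem{HK} F. Hofbauer, G. Keller, \emph{Ergodic properties of invariant measures for piecewise monotonic transformations}, Math. Z. 180 (1982).

\bibitem{Ke} G. Keller, \emph{Generalized bounded variation and applications to piecewise monotonic transformations}, Z. Wahrsch. Verw. Gebiete 69 (1985).

\bibitem{Ko} A. Korepanov, \emph{Rates in almost sure invariance principle for dynamical systems with some hyperbolicity}, Comm. Math. Phys. 363 (2018).

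\bibitem{LSV} C. Liverani, B. Saussol, S. Vaienti, \emph{Conformal measure and decay of correlation for covering weighted systems}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem{O} I. Obayashi, \emph{Exponential decay of correlations for surface semiflows with an expanding direction}, J. Math. Kyoto Univ. 49 (2009).

\bibitem{R} M. Rychlik, \emph{Bounded variation and invariant measures}, Studia Math. 76 (1983).

\bibitem{TZ} M. Tsujii, Z. Zhang, \emph{Smooth mixing Anosov flows in dimension three are exponentially mixing}, Ann. of Math. 197 (2023).

\bibitem{Z} R. Zweim\"uller, \emph{Measure preserving transformations similar to Markov shifts}, Israel J. Math. 173 (2009).

\end{thebibliography}

\end{document}
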